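\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\newcommand{\PT}{{\cal PT}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\SL}{{\rm SL}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Non-existence of continuous families of nonlinear modes in generic W-dW potentials, and a complete classification for layered potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A complex potential of the form $W=\vep_1U+i\vep_2U_x$, with real $U(x)$, is called a W-dW potential. Zezyulin, Slobodyanyuk and Alfimov conjectured that the cubic nonlinear Schr\"odinger equation with a generic potential of this form has no continuous families of localized stationary modes. We prove this conjecture for modes of any shape, for both signs of the nonlinearity, and for all nonzero amplitudes $\vep_1,\vep_2$ at once. First, we consider layered potentials, which have a piecewise-constant real part and point gain or loss at every interface. Using the Ax--Schanuel theorem for elliptic integrals, we show that a family can exist only if the potential is $\PT$-symmetric, is of Wadati type, or is an alternating comb with commensurable spacings. Second, we construct families in all three cases for the focusing nonlinearity, provided that both gain and loss are present. In particular, a piecewise-constant W-dW potential in a focusing medium supports a family if and only if $U$ is even about some point or takes only one nonzero value. Finally, we pass from layered to smooth profiles by analytic continuation in $U$.
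\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a conservative nonlinear medium, a localized stationary wave can usually be deformed by changing its propagation constant. When gain and loss are present, the wave must also satisfy an energy balance, and one expects only a discrete set of solutions \cite{AA}. The exceptions to this expectation have been studied most closely for the nonlinear Schr\"odinger equation (NLSE) with a complex potential $W(x)$. Its stationary solutions $e^{i\mu t}\phi(x)$ obey
\begin{equation}\label{eq:main}
\phi_{xx}-\mu\phi-W(x)\phi+\sigma|\phi|^2\phi=0,\qquad \sigma\in\R\setminus\{0\}.
\end{equation}
By a \emph{mode} we mean a solution $(\mu,\phi)$ with $\mu>0$ and $0\ne\phi\in H^1(\R)$, taken up to a constant phase. A \emph{continuous family} is a nonconstant continuous curve of modes. We allow $\mu$ to be constant along this curve.

Two classes of complex potentials are known to carry such families. One consists of the $\PT$-symmetric potentials, $W(x_*+x)=\overline{W(x_*-x)}$; see the review \cite{KYZ}. The other consists of the Wadati potentials $W=\mathrm{const}-w^2-iw_x$ with real $w$ \cite{Wadati,Tsoy,KZ}, for which Eq.~(\ref{eq:main}) has a first integral. Nixon and Yang \cite{NY}, refining an earlier proposal \cite{Yang14}, conjectured that there are no others. On the basis of Melnikov theory, Kominis \emph{et al.} \cite{Kominis} suggested a third class,
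\begin{equation}\label{eq:WdW}
W=\vep_1U(x)+i\vep_2U_x(x),\qquad \vep_1\vep_2\neq0,
\end{equation}
with real $U$ and real $\vep_{1},\vep_2$.

This suggestion was examined by Zezyulin, Slobodyanyuk and Alfimov \cite{ZSA}, who named (\ref{eq:WdW}) the W-dW potentials. They expanded a mode about the bright soliton in powers of the amplitude of the potential and met an obstruction at the second order. For one asymmetric well, numerical shooting gave them isolated modes and approximate ``pseudo-modes'' only. They conjectured that a generic W-dW potential has no continuous families. A similar view was expressed in \cite{Yang21}. A recent numerical and variational study \cite{CCFK} also found no families outside the $\PT$-symmetric and Wadati classes. These arguments are formal or numerical, and each concerns particular branches of solutions. They do not exclude families of many-humped modes, families at large amplitude, or closed loops of modes. We are not aware of any proof of the conjecture. Our first result supplies one.

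\begin{theorem}\label{th:generic}
Let $X$ be a Fr\'echet space of real functions that is continuously and densely embedded in $L^2(\R)$. There is a residual, and hence dense, set of profiles $U\in X$ with the following property. For all nonzero real $\vep_1,\vep_2,\sigma$, every mode of Eq.~(\ref{eq:main}) with the potential (\ref{eq:WdW}) is isolated. In particular, there is no continuous family.
\end{theorem}

For example, $X$ can be the Schwartz space, or the space of $C^1$ functions for which $e^{\kappa|x|}(|U|+|U_x|)$ is bounded. For small $\kappa>0$ the latter contains the well studied in \cite{ZSA}.

We deduce Theorem~\ref{th:generic} from a classification that has no genericity assumption. Let $x_0<\dots<x_n$ with $n\ge1$. We call
\begin{equation}\label{eq:layered}
W=V(x)+iG_x(x)=V(x)+i\sum_{j=0}^n b_j\,\delta(x-x_j),\qquad b_j\in\R\setminus\{0\},
\end{equation}
a \emph{layered potential} if $V$ is real, equals a constant $v_j$ in each layer $(x_{j-1},x_j)$, and vanishes outside $[x_0,x_n]$. Here $G(x)=\sum_{x_j<x}b_j$. We write $L_j=x_j-x_{j-1}$, and denote by $G_j$ the value of $G$ in the $j$th layer.

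\begin{theorem}\label{th:layered}
All modes of a layered potential are isolated unless one of the following holds:
\begin{itemize}
\item[(i)] $W$ is of Wadati type, that is, $V=-G^2-2\gamma G$ for some $\gamma\in\R$;
\item[(ii)] $W$ is $\PT$-symmetric about some point;
\item[(iii)] $W$ is an alternating comb: $n\geq2$, $G=0$ for $x>x_n$, and for $1\le j\le n$ one has $v_j=v_1$, $G_j=(-1)^{j-1}b_0$ and $L_j/L_1\in\Q$.
\end{itemize}
Conversely, let $\sigma>0$, let the $b_j$ take both signs, and let one of (i)--(iii) hold. Then there is a mode for every sufficiently large $\mu$, and there is a continuous family.
\end{theorem}

If all $b_j$ have the same sign, there are no modes at all. Thus, among layered potentials, the dichotomy of \cite{NY} needs exactly one further series. A simple member of this series that satisfies neither (i) nor (ii) is $W=ib[\delta(x+1)-2\delta(x)+\delta(x-1)]$.

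\begin{corollary}\label{cor}
Let $U\neq0$ be a compactly supported step function. If the potential (\ref{eq:WdW}) has a continuous family, then $U$ is even about some point or takes only one nonzero value. For $\sigma>0$ the converse holds, for all nonzero $\vep_1,\vep_2$.
\end{corollary}

Indeed, here $V=\vep_1U$ and $G=\vep_2U$. Case (iii) is impossible, case (ii) means that $U$ is even, and case (i) says that $U^2$ is a multiple of $U$. This last condition also explains the order of the obstruction found in \cite{ZSA}. A W-dW potential is a Wadati potential plus the real term $\vep_2^2U^2$. For a two-valued profile, such as the indicator function of $(0,1)\cup(2,4)$, this term can be absorbed into $\vep_1U$.

The paper is organized as follows. In Sec.~\ref{sec:matching} we derive the matching conditions for a layered potential. That they form an overdetermined system is the observation of \cite{KZ,ZSA}. Solving the NLSE by elliptic functions in each layer is standard \cite{SCH}. In Sec.~\ref{sec:non} we show that the system has no curves of solutions outside the cases (i)--(iii). The main tool is the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Its use for periods and elliptic integrals is due to Bakker and Tsimerman \cite{BT}. We derive the inequality that we need from it in Appendix~\ref{app}. Families in the exceptional cases are constructed in Sec.~\ref{sec:exist}, and Theorem~\ref{th:generic} is proved in Sec.~\ref{sec:smooth}.

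\section{Stationary modes: local structure and matching conditions}\label{sec:matching}

In this section we first show that a non-isolated mode always lies on an analytic curve of modes. We then reduce the problem for a layered potential to a chain of cubic curves joined by linear relations.

\subsection{Local structure of the set of modes}\label{sec:local}

We read Eq.~(\ref{eq:main}) in $H^{-1}(\R)$. For $U\in L^2$ we put $\langle U_x\phi,\psi\rangle=-\int U(\phi\psi)_x\,dx$. Multiplication by $U$ or by $U_x$ maps $H^1$ to $H^{-1}$ with norm $O(\|U\|_{L^2})$. It is compact, as one sees by approximating $U$ by test functions. Multiplication by a delta function has finite rank.

Near a given mode, choose a point $x_*$ where $\phi\ne0$, and fix the phase by $\phi(x_*)>0$. The left-hand side of (\ref{eq:main}) is a real polynomial map. Its derivative in $\phi$ is $\partial_x^2-\mu$ plus a compact operator, restricted to the hyperplane ${\rm Im}\,\phi(x_*)=0$, and so it is Fredholm. The analytic Lyapunov--Schmidt reduction \cite{BuT} therefore applies. All nearby modes lie on a finite-dimensional analytic graph, and they are singled out on it by finitely many analytic equations. For the potentials (\ref{eq:WdW}), the graph also depends analytically on $(U,\vep_1,\vep_2)\in L^2\times\R^2$.

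\begin{lemma}\label{lem:local}
For a potential (\ref{eq:layered}), or (\ref{eq:WdW}) with $U\in L^2$, the following are equivalent: some mode is not isolated; there is a nonconstant real-analytic curve of modes; there is a continuous family; there are uncountably many modes.
\end{lemma}

\noindent\emph{Proof.} The first property implies the second by the reduction above and the curve selection lemma \cite{Loj}. The next two implications are immediate. The last property implies the first because $\R\times H^1$ is separable. $\square$

\subsection{Matching conditions}

Let $W$ be layered. We number the two half-lines as layers $0$ and $n+1$, so that $v_0=v_{n+1}=G_0=0$. Put $a_j=\mu+v_j$ and $d_j=v_{j+1}-v_j$. In the $j$th layer define
\[
\rho=\frac\sigma2|\phi|^2,\qquad y+iJ=\frac\sigma2\,\overline\phi\,\phi_x,\qquad H=\frac\sigma2|\phi_x|^2-a_j\rho+\rho^2 .
\]
The quantities $J$ and $H$ take constant values $J_j$ and $H_j$ in the layer, and
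\begin{equation}\label{eq:cubic}
\rho_x=2y,\qquad y_x=P_j'(\rho),\qquad y^2=P_j(\rho):=-\rho^3+a_j\rho^2+H_j\rho-J_j^2 .
\end{equation}
At $x_j$ the function $\phi$ is continuous, and $\phi_x$ jumps by $ib_j\phi$. Hence $\rho$ and $y$ are continuous. Denoting their values at $x_j$ by $\rho_j$ and $y_j$, we have
\begin{equation}\label{eq:jump}
J_{j+1}=J_j+b_j\rho_j,\qquad H_{j+1}=H_j+b_j(J_j+J_{j+1})-d_j\rho_j .
\end{equation}
For a mode, $J_0=H_0=J_{n+1}=H_{n+1}=0$. Also $\rho_0\neq0$, since otherwise $\phi(x_0)=\phi_x(x_0)=0$. The numbers $\mu,\rho_0,y_0$ determine the mode. The identity $\sum_jb_j\rho_j=0$ shows that a mode requires both gain and loss.

Define real constants $\gamma_j$ by $d_j/b_j=-(G_j+G_{j+1}+2\gamma_j)$. They all coincide if and only if $W$ is of type (i). Eliminating $\rho_j$ from (\ref{eq:jump}) gives
\begin{equation}\label{eq:H}
H_j=\beta_jJ_j+2\sum_{l=1}^{j-1}(\gamma_{l-1}-\gamma_l)J_l,\qquad \beta_j=2(G_j+\gamma_{j-1}),\qquad 1\le j\le n+1 .
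\end{equation}
We shall also use the following consequence of (\ref{eq:jump}):
\begin{equation}\label{eq:Pjump}
P_{j+1}'(\rho_j)=P_j'(\rho_j)+(d_j+b_j^2)\rho_j+2b_jJ_j .
\end{equation}

\section{Layered potentials: non-existence of families}\label{sec:non}

This section proves the first part of Theorem~\ref{th:layered}. We assume that a family exists and count the algebraically independent quantities along it in two ways. The transcendence of elliptic integrals gives a lower bound, and the triangular form of (\ref{eq:H}) gives an upper bound. The two bounds coincide. This forces each layer either to bring one new variable or to repeat an earlier layer, and we then find the order in which repetitions can occur.

\subsection{Counting the independent quantities}

By Lemma~\ref{lem:local}, there is a nonconstant analytic curve of modes, with parameter $s$. Let $\cF$ be the algebraic closure of the field generated over $\C$ by the analytic functions $\mu(s),\rho_j(s),y_j(s)$. Let $t\ge1$ be its transcendence degree. Any finitely many elements of $\cF$ are analytic functions of $s$ on a suitable subinterval.

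For $1\le j\le n$, let $E_j$ be the curve $y^2=P_j(\rho)$ over $\cF$. It contains the points $A_j=(\rho_{j-1},y_{j-1})$ and $B_j=(\rho_j,y_j)$. In the variable $a_j/3-\rho$ it has Weierstrass form, with invariants
\begin{equation}\label{eq:g}
g_{2,j}=4\Big(H_j+\frac{a_j^2}{3}\Big),\qquad g_{3,j}=4\Big(J_j^2-\frac{a_jH_j}{3}-\frac{2a_j^3}{27}\Big).
\end{equation}
We call the layer \emph{regular} if $E_j$ is smooth and its modulus $g_{2,j}^3/(g_{2,j}^3-27g_{3,j}^2)$ is nonconstant. In that case $\Lambda_j$ denotes the period lattice of $d\rho/2y$. All other layers are \emph{degenerate}. A degenerate layer is \emph{stationary} if $A_j$ is a singular point of $E_j$. In a nonstationary layer $dx=d\rho/2y$, so the constant $L_j$ is a logarithm of the point $Q_j=B_j-A_j$ in the group law of $E_j$.

We divide the regular layers into classes according to isogeny of the curves $E_j$ over $\cF$. The leftmost layer of a class is its \emph{leader}. Let $m$ be the number of classes. Let $m'$ be the transcendence degree of the field generated by the invariants $g_{2,j},g_{3,j}$ of the nonstationary degenerate layers.

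\begin{proposition}\label{prop}
One has $t\ge1+m+m'$. If equality holds, then for each regular layer $j$ with leader $c$ the lattices $\Lambda_j$ and $(L_j/L_c)\Lambda_c$ are commensurable.
\end{proposition}

The proof is given in Appendix~\ref{app}. To obtain an upper bound, put $K_j=\C(\mu,J_1,\dots,J_j)$. By (\ref{eq:cubic}) and (\ref{eq:jump}), $\cF$ is algebraic over $K_n$. Call layer $j$ \emph{free} if $J_j$ is transcendental over $K_{j-1}$.

By (\ref{eq:H}) and (\ref{eq:g}), $g_{2,j}$ and $g_{3,j}$ are polynomials in $J_j$ over $K_{j-1}$. The first has degree at most one, and the second has degree exactly two. The discriminant therefore has degree four. So a free layer has a smooth curve, and there are two possibilities.
\begin{itemize}
\item If $g_{2,j}\neq0$, the modulus is transcendental over $K_{j-1}$. Moduli of isogenous curves are algebraic over each other, so the layer is a leader.
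\item If $g_{2,j}=0$, the layer is degenerate and nonstationary, and $g_{3,j}$ is transcendental over $K_{j-1}$. The invariants $g_{3,j}$ of all such layers are algebraically independent, so there are at most $m'$ of these layers.
\end{itemize}
It follows that $t\le1+m+m'$, and equality holds in Proposition~\ref{prop}. Hence $\mu$ is nonconstant, every leader is free, and there are exactly $m'$ free degenerate layers.

Suppose that degenerate layers exist, and let $j$ be the first one. If it is neither free nor stationary, its invariants are algebraic over $K_{j-1}$. The $m'$ invariants $g_3$ of the free degenerate layers are independent over $K_{j-1}$. By the definition of $m'$, the invariants of layer $j$ must then be constant. To summarize,
\begin{equation}\label{eq:alt}
\begin{array}{c}
\text{the first degenerate layer is stationary, or is free with } g_{2,j}=0,\\
\text{or has constant } g_{2,j} \text{ and } g_{3,j}.
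\end{array}
\end{equation}

\subsection{Layers of one class have the same cubic}

The function $\mu$ and the currents $J_c$ of the free layers form a transcendence basis of $\cF$. We substitute
\[
\mu=T^2,\qquad J_c=T^3\xi_c\quad(c\ \text{free}),
\]
with independent variables $T,\xi_c$. This substitution extends to an embedding of $\cF$ into the field of Puiseux series in $1/T$ whose coefficients are algebraic functions of the $\xi_c$. In this section the symbol $O(T^\nu)$ refers to these series. The embedding is an algebraic device, and the real family need not extend to large $\mu$.

\begin{lemma}\label{lem:same}
Every layer $1\le j\le n$ is regular. If $c$ is its leader, then $v_j=v_c$, $H_j=H_c$, $J_j=\pm J_c$, and $L_j/L_c\in\Q$. In particular, $P_j=P_c$.
\end{lemma}

\noindent\emph{Proof.} We use induction on $j$. By (\ref{eq:H}) and the induction hypothesis, $H_j=\beta_jJ_j+\ell_j$, where $\ell_j=O(T^3)$ is a linear form in the currents of the preceding leaders. We first observe that
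\begin{equation}\label{eq:lead}
g_{2,j}=\tfrac43T^4+O(T^3)
\end{equation}
if layer $j$ is free, and also if $g_{2,j}=O(T^4)$ and $g_{3,j}=O(T^6)$. In the second case (\ref{eq:g}) gives $H_j=O(T^4)$ and then $J_j^2=O(T^6)$. So in both cases $J_j=O(T^3)$. Therefore $H_j=O(T^3)$, which is (\ref{eq:lead}).

Equation (\ref{eq:lead}) excludes the last two options in (\ref{eq:alt}). Suppose that layer $j$ is stationary. Then $P_{j-1}(\rho_{j-1})=0$ and $P_j'(\rho_{j-1})=0$. If $j=1$, then $\rho_0=\mu$ and $P_0'(\rho_0)=-T^4$. If $j\geq2$, then $P_{j-1}=P_c$ for a leader $c$, and
\begin{equation}\label{eq:red}
T^{-6}P_c(T^2z)=-z^3+z^2-\xi_c^2+O(T^{-1}).
\end{equation}
The limiting cubic has simple roots. In both cases, then, $\rho_{j-1}=O(T^2)$, and $P_{j-1}'(\rho_{j-1})$ has exact order $T^4$. But (\ref{eq:Pjump}) shows that $P_{j-1}'(\rho_{j-1})=O(T^3)$. This contradiction proves that layer $j$ is regular.

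Now let its leader be $c<j$. By Proposition~\ref{prop}, there are a basis $\omega_1,\omega_2$ of $\Lambda_c$, an integer $N\ge1$ and a constant $\theta\in(L_j/L_c)\Q$ such that $\Lambda_j=\theta(N\Z\omega_1+\Z\omega_2)$. As functions of $(\omega_1,\omega_2)$, the two invariants of this lattice are holomorphic modular forms of level $N$ and of weights $4$ and $6$. Each of them is a root of a monic, irreducible, weighted homogeneous polynomial over $\C[g_2,g_3]$, where $g_2,g_3$ are the invariants of $\Z\omega_1+\Z\omega_2$. It follows that $g_{2,j}=O(T^4)$ and $g_{3,j}=O(T^6)$, and (\ref{eq:lead}) applies.

Let $R(f;g_2,g_3)$ be the polynomial for the form $f$ of weight $4$. The leading term of $R(g_{2,j};g_{2,c},g_{3,c})=0$ is
\[
R\big(\tfrac43;\tfrac43,\,4\xi_c^2-\tfrac8{27}\big)=0 .
\]
Since $\xi_c$ is transcendental and $R$ is homogeneous, $R(g_2;g_2,g_3)$ vanishes identically. By irreducibility, $R=f-g_2$. In terms of the Eisenstein series ${\cal E}_4(\tau)=1+240e^{2\pi i\tau}+\dots$, this says that $\theta^{-4}{\cal E}_4(N\tau)\equiv{\cal E}_4(\tau)$. Hence $N=1$ and $\theta^4=1$. As $\theta$ is real, $\Lambda_j=\Lambda_c$ and $L_j/L_c\in\Q$.

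The two layers thus have the same invariants. With $e=v_j-v_c$, Eq.~(\ref{eq:g}) gives
\[
H_j=H_c-\frac{e(2a_c+e)}3,\qquad J_j^2=J_c^2+\frac{eH_c}3-\frac{e^2(3a_c+e)}{27}.
\]
We substitute these expressions into $\beta_j^2J_j^2=(H_j-\ell_j)^2$. The result is a polynomial identity in $\mu$ and the currents of the leaders, which are independent. Neither $H_c$ nor $\ell_j$ contains $\mu$. The coefficient of $\mu^2$ is zero on the left and $4e^2/9$ on the right. So $e=0$, and the lemma follows. $\square$

\subsection{The order of the layers}

By Lemma~\ref{lem:same} and (\ref{eq:jump}), $\rho_j=T^3\hat\rho_j$, where $\hat\rho_j$ is a linear form in the $\xi_c$. This form is nonzero. Otherwise $\phi(x_j)=0$ along the family, and so $J_j=J_{j+1}=0$, contrary to Lemma~\ref{lem:same}.

Near the point at infinity of $E_j$ we use the local parameter $\chi$ defined by
\[
\rho=-\chi^{-2},\qquad y=\chi^{-3}\big(1+a_j\chi^2-H_j\chi^4-J_j^2\chi^6\big)^{1/2}.
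\]
At the $j$th interface, $\chi=w_jT^{-3/2}$ with $w_j^2=-1/\hat\rho_j$. The sign of $w_j$ is fixed by the leading term of $y_j$, so it is the same for the two adjacent layers.

After the scaling (\ref{eq:red}), each curve has good reduction at $T=\infty$, and $A_j$ and $B_j$ reduce to the point at infinity. On such points, the formal integral of $d\rho/2y$ is a group homomorphism (Chaps.~IV and VII of \cite{Sil}). At $\chi=wT^{-3/2}$ it equals
\[
\int_0^{\chi}\frac{dz}{(1+a_jz^2-H_jz^4-J_j^2z^6)^{1/2}}=T^{-3/2}\Big(w-\frac{w^3}{6T}+\frac{3w^5}{40T^2}+O(T^{-3})\Big).
\]
Let layer $j$ have leader $c$, and write $r_j=L_j/L_c=N_1/N_2$ with positive integers $N_1,N_2$. Then $E_j=E_c$ and $N_2Q_j=N_1Q_c$. Applying the homomorphism, we obtain
\begin{equation}\label{eq:star}
w_j^\nu-w_{j-1}^\nu=r_j\,(w_c^\nu-w_{c-1}^\nu),\qquad \nu=1,3,5 .
\end{equation}

Suppose that $\hat\rho_{c-1}$ and $\hat\rho_c$ are not proportional. Inverse square roots of pairwise non-proportional linear forms are linearly independent over $\C$. So (\ref{eq:star}) with $\nu=1$ forces $(w_{j-1},w_j)$ to be $r_j(w_{c-1},w_c)$ or $-r_j(w_c,w_{c-1})$. The equation with $\nu=3$ then gives $r_j^3=r_j$. We conclude that in this situation
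\begin{equation}\label{eq:dich}
L_j=L_c,\qquad\text{and}\qquad (w_{j-1},w_j)=(w_{c-1},w_c)\quad\text{or}\quad(w_{j-1},w_j)=(-w_c,-w_{c-1}).
\end{equation}

Let $p\ge1$ be the largest index such that layers $1,\dots,p$ are all leaders. Put $\xi_0=0$. The forms $\hat\rho_l=(\xi_{l+1}-\xi_l)/b_l$ with $0\le l<p$ are linearly independent. In particular, (\ref{eq:dich}) applies whenever $c<p$. There are three cases.

\medskip
{\bf 1. The case $p=n$.} The currents $J_1,\dots,J_n$ are independent. The conditions $J_{n+1}=H_{n+1}=0$ and Eq.~(\ref{eq:H}) give $\gamma_0=\dots=\gamma_n$. This is (i).

\medskip
{\bf 2. The case $p=1<n$.} Layer $2$ has leader $1$, and (\ref{eq:star}) reads
\[
w_2^\nu-(1+r_2)w_1^\nu+r_2w_0^\nu=0,\qquad \nu=1,3,5 .
\]
Up to three vectors $(w,w^3,w^5)$ with distinct nonzero values of $w^2$ are linearly independent. Hence the coefficient $1+r_2$ must be cancelled by contributions $\pm1$ and $\pm r_2$. As $r_2>0$, this requires $w_0=w_1=w_2$.

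Suppose that $j<n$, that layer $j$ has leader $1$, and that $w_j=w_0$. Then $J_{j+1}=J_j+b_j\rho_0$ is a multiple of $J_1=b_0\rho_0$. So layer $j+1$ also has leader $1$, and (\ref{eq:star}) gives $w_{j+1}=w_j$. By induction, all $\rho_j$ equal $\rho_0$, and $J_j=G_j\rho_0$. Lemma~\ref{lem:same} now yields $v_j=v_1$, $L_j/L_1\in\Q$ and $G_j=\pm b_0$. The signs alternate because $b_j\ne0$, and $G_{n+1}=0$ because $J_{n+1}=0$. This is (iii).

\medskip
{\bf 3. The case $2\le p<n$.} Let $c\le p$ be the leader of layer $p+1$. Then $\hat\rho_p=(\pm\xi_c-\xi_p)/b_p$.

If $c=p$, then $\hat\rho_p=-2\xi_p/b_p$ is not proportional to $\hat\rho_{p-1}$. So (\ref{eq:dich}) applies and gives $w_p=w_{p-1}$ or $w_p=-w_p$. Both are impossible. Hence $c<p$, and $w_p$ equals $w_{c-1}$ or $-w_c$. The form $\hat\rho_p$ contains $\xi_p$, which leaves only $c=p-1$ and $w_p=-w_{p-1}$.

We have proved, for $l=p-1$, the statement
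\begin{equation}\label{eq:ind}
w_j=-w_l\quad\text{and}\quad J_j=J_{l+1},\qquad\text{where } j=2p-1-l\le n .
\end{equation}
Assume (\ref{eq:ind}) for some $l$. Then $\rho_j=\rho_l$, and so
\[
J_{j+1}=(1+\kappa)J_{l+1}-\kappa J_l,\qquad \kappa=b_j/b_l\ne0 .
\]
Let $l\ge1$. Then $J_{j+1}\neq0$, so $j<n$. By Lemma~\ref{lem:same}, $J_{j+1}$ is the current of a leader up to sign. Hence $\kappa=-1$ and $J_{j+1}=J_l$. Layer $j+1$ has leader $l$, and $v_{j+1}=v_l$. Since $w_j=-w_l\ne w_{l-1}$, the second alternative in (\ref{eq:dich}) holds. It gives $L_{j+1}=L_l$ and $w_{j+1}=-w_{l-1}$. This is (\ref{eq:ind}) with $l-1$ in place of $l$.

We thus reach $l=0$ and $j=2p-1$, where $J_{j+1}=(1+\kappa)J_1$. If $j<n$, then layer $j+1$ has leader $1$. By (\ref{eq:dich}), $w_j=-w_0$ must then equal $w_0$ or $-w_1$, which is impossible. So $n=2p-1$, and $J_{n+1}=0$ gives $\kappa=-1$. We have obtained
\[
b_{n-l}=-b_l\quad(0\le l<p),\qquad v_{n+1-l}=v_l,\quad L_{n+1-l}=L_l\quad(1\le l<p).
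\]
This is (ii). The first part of Theorem~\ref{th:layered} is proved.

\section{Layered potentials: families in the exceptional cases}\label{sec:exist}

We now prove the converse part of Theorem~\ref{th:layered} by shooting. Let $\sigma>0$, and let $k=\sqrt\mu$ be large. It suffices to construct one mode for each large $k$, because Lemma~\ref{lem:local} then gives a continuous family.

Choose a layer $l$ with $b_{l-1}b_l<0$. In case (ii) we take the central layer, and in case (iii) we take $l=1$. Let $\alpha$ range over a compact subset of $(0,\infty)$. Let $\phi_-$ be the solution that decays at $-\infty$ and has
\[
\rho_0=e^{-2k(x_{l-1}-x_0+\alpha)},\qquad y_0>0 .
\]
To the right of $x_{l-1}$ we continue it by the equation of layer $l$.

The function $h=(\phi_-)_x/\phi_--k$ satisfies $h_x=-2kh-h^2+v_j-2\rho$ in layer $j$. It is $O(1/k)$ just to the left of $x_0$, and it jumps by $ib_j$ at $x_j$. As long as $\rho\le1$, it follows that $h=O(1)$ and $(\ln\rho)_x=2k+O(1)$. By (\ref{eq:jump}),
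\[
\rho_{l-1}=e^{-2k\alpha+O(1)},\qquad J_l^-=b_{l-1}\rho_{l-1}(1+o(1)),\qquad H_l^-=O(\rho_{l-1}).
\]
Moreover, $\rho$ reaches the value $1$ at distance $\alpha+o(1)$ from $x_{l-1}$.

Whenever $H_l$ and $J_l$ are bounded, the cubic factors as
\begin{equation}\label{eq:factor}
P_l(\rho)=(\rho_*-\rho)\big(\rho^2+(\rho_*-a_l)\rho-J_l^2/\rho_*\big),\qquad \rho_*=a_l+O(k^{-2}).
\end{equation}
So $P_l\ge\rho^2(\rho_*-\rho)/2$ on $[1,\rho_*]$, and $\rho$ rises from $1$ to $\rho_*$ over a distance $O(k^{-1}\ln k)$. Consequently, the first maximum of $\rho$ lies at distance $D_-(\alpha)=\alpha+o(1)$ from $x_{l-1}$. The function $D_-$ is continuous, and the estimates are uniform in $\alpha$.

In the same way we construct a solution $\phi_+$ that decays at $+\infty$ and depends on a parameter $\alpha'$. Its first maximum, counted from the right, lies at distance $D_+(\alpha')=\alpha'+o(1)$ from $x_l$. Its current $J_l^+=-b_le^{-2k\alpha'+O(1)}$ has the same sign as $J_l^-$.

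\medskip
{\bf 1. Wadati potentials.} On the square $[L_l/4,3L_l/4]^2$, the map
\[
(\alpha,\alpha')\mapsto\Big(D_-+D_+-L_l,\ \frac1{2k}\ln\frac{J_l^+}{J_l^-}\Big)
\]
converges uniformly to $(\alpha+\alpha'-L_l,\ \alpha-\alpha')$. By Brouwer degree, it has a zero for large $k$. The quantity $H-2(G+\gamma)J$ does not change across interfaces; it is the first integral of \cite{KZ}. It vanishes for both $\phi_-$ and $\phi_+$. At the zero, the two solutions therefore have the same $J_l$ and $H_l$, and they attain $\rho_*$ at the same point. They agree up to a phase and form a mode.

\medskip
{\bf 2. $\PT$-symmetric potentials.} Choose $\alpha$ with $D_-(\alpha)=L_l/2$. At the center $x_*$ we then have $y=0$. Fix the phase so that $\phi_-(x_*)>0$; the derivative at $x_*$ is then purely imaginary. The function $\overline{\phi_-(2x_*-x)}$ has the same Cauchy data at $x_*$, and it continues $\phi_-$ to a mode.

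\medskip
{\bf 3. Alternating combs.} Let all $L_j$ be integer multiples of $L>0$. For $0<\rho_0\le1$ we have $J_1=b_0\rho_0$ and $H_1=(b_0^2-v_1)\rho_0$. Since $P_1(0)<0<P_1(\rho_0)$, the equation of the first layer makes $\rho$ periodic, with a period that depends continuously on $\rho_0$.

For $\rho_0=e^{-2kL}$ the period is at least $2D_-(L)>L$. For $\rho_0=1$ the two small roots in (\ref{eq:factor}) are $\pm|b_0|k^{-1}(1+o(1))$, and the period is $O(k^{-1}\ln k)<L$. So we can choose $\rho_0$ for which the period equals $L$.

The pair $(\rho,y)$ then returns to $(\rho_0,y_0)$ at $x_1$. By (\ref{eq:jump}), the current changes sign there and $H$ is unchanged. The next layer thus has the same cubic, and the argument repeats. At the last interface, $J_{n+1}=0$ and $H_{n+1}=H_1-b_0^2\rho_0+v_1\rho_0=0$. For $x>x_n$ the solution is therefore a piece of the bright soliton, and it decays. This completes the proof of Theorem~\ref{th:layered}.

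\section{Smooth W-dW potentials of arbitrary amplitude}\label{sec:smooth}

In this section we prove Theorem~\ref{th:generic}. The equation depends analytically on $U$ in the weak norm of $L^2$. We show that if families existed for a non-meagre set of smooth profiles, they would exist for all profiles in some ball of $L^2$. Every such ball contains step functions, to which Corollary~\ref{cor} applies.

By scaling $\phi$ we may take $\sigma=\pm2$. Every mode is nonzero at some rational point. Suppose that the theorem fails. By Lemma~\ref{lem:local}, we can then fix $\sigma$ and a rational $x_*$ so that the following holds for a non-meagre set of $U\in X$. For some $\vep=(\vep_1,\vep_2)$, there are uncountably many modes with $\phi(x_*)>0$. Let $\cal O$ be the set of triples $(\vep,\mu,\phi)$ with $\vep_1\vep_2\ne0$, $\mu>0$, $\phi\in H^1$ and $\phi(x_*)>0$.

By a \emph{chart of dimension $d$} we mean a real-analytic map
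\[
{\cal U}\times{\cal B}\ni(U,q)\mapsto\big(\vep(U,q),\mu(U,q),\phi(U,q)\big)\in{\cal O}
\]
that is injective in $q$ for each $U$. Here ${\cal U}$ is an open ball in $L^2$, and ${\cal B}$ is an open ball in $\R^d$. Its points need not solve Eq.~(\ref{eq:main}).

We call a set $Z\subset{\cal U}\times{\cal B}$ \emph{large} if two conditions hold. First, all its points give solutions. Second, for a non-meagre set of $U\in X$, some value of $\vep$ is taken at uncountably many points $(U,q)\in Z$. If a large set is a countable union of subsets, then one of these subsets is large.

By Sec.~\ref{sec:local} and separability, all solutions are covered by countably many charts. Hence some chart contains a large set. Choose such a chart with the smallest possible $d$. Clearly $d\ge1$.

\begin{lemma}\label{lem:id}
A real-analytic function $g$ on this chart that vanishes on a large set vanishes identically.
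\end{lemma}

\noindent\emph{Proof.} Consider a point $(U,q)$ of the large set for which $g(U,\cdot)\not\equiv0$. Some derivative $\partial_q^\alpha g$ vanishes at this point and has a nonzero gradient in $q$ there. By the implicit function theorem and separability, all such points are covered by countably many charts of dimension $d-1$. By the minimality of $d$, they do not form a large set.

Therefore the set of $U\in X\cap{\cal U}$ with $g(U,\cdot)\equiv0$ is non-meagre. It is relatively closed, so it contains an open subset of $X$. At a point of that subset, and for any $q$, all derivatives of $g(\cdot,q)$ in directions from $X$ vanish. Since $X$ is dense in $L^2$, all its Fr\'echet derivatives vanish. Thus $g\equiv0$. $\square$

\medskip
We apply the lemma twice. First, let $g$ be any bounded real-linear functional of the left-hand side of (\ref{eq:main}). We find that every point of the chart is a solution.

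Second, let $g=\det\big[(\partial_q\vep)^{\top}\partial_q\vep\big]$. In an uncountable level set of $\vep(U,\cdot)$, all but countably many points are non-isolated, and at these points $\partial_q\vep$ is not injective. So $g$ vanishes on a large set, and hence everywhere. Thus $\partial_q\vep$ has rank less than $d$ on the whole chart.

Now choose in $\cal U$ a compactly supported step function $U$ that takes at least two different nonzero values and is not even about any point. Such functions are dense in $L^2$. Near a point where $\partial_q\vep(U,\cdot)$ has maximal rank, the constant rank theorem gives a nonconstant curve $q(s)$ along which $\vep$ is constant. The chart maps it injectively to a continuous family of modes of one potential $\vep_1U+i\vep_2U_x$. This contradicts Corollary~\ref{cor} and proves Theorem~\ref{th:generic}.

\section{Conclusion}

We have proved the conjecture of \cite{ZSA} in the sense of Baire category. For a generic profile $U$, the W-dW potential has only isolated modes. This holds simultaneously for all nonzero amplitudes of its real and imaginary parts, for both signs of the nonlinearity, and for modes of any shape. For layered potentials we have found all the exceptions: Wadati potentials, $\PT$-symmetric potentials, and alternating combs with commensurable spacings. Among piecewise-constant W-dW potentials these are the even profiles and the two-valued profiles.

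Several questions remain open. Theorem~\ref{th:generic} does not decide the problem for an individual smooth profile, such as the particular well of \cite{ZSA}. Corollary~\ref{cor} suggests asking whether evenness is necessary for every smooth localized $U$. Our classification assumes gain or loss at every interface, and its converse part has been proved only for the focusing nonlinearity. We have not studied the stability of the families constructed in Sec.~\ref{sec:exist}.

\appendix

\section{Proof of Proposition~\ref{prop}}\label{app}

We use the following result, which is contained in Theorem~A of \cite{BCFN}. An algebraic group is called \emph{sparse} if each of its proper analytic subgroups lies in a proper algebraic subgroup.

\medskip
\noindent{\bf Ax--Schanuel theorem.} \emph{Let $Y$ be a smooth irreducible complex variety. Consider a flat algebraic principal connection on $Y\times\cG$ whose Galois group is the sparse group $\cG$. Let an irreducible analytic subvariety of positive dimension lie in a horizontal leaf and have Zariski dense projection to $Y$. Then its Zariski closure has dimension at least $1+\dim\cG$.}

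\medskip
The Galois group contains the monodromy group. The computation of the monodromy below follows the classical arguments of Manin \cite{Manin} and Andr\'e \cite{Andre}; see also \cite{BT}.

\medskip
{\bf 1. The connection.} Let $F\subset\cF$ be a finitely generated field containing $\mu$, all $\rho_j,y_j$, and the finitely many elements introduced below. Write $F=\C(Y)$, with $Y$ smooth and of dimension $t$. The family, continued to complex $s$, is a Zariski dense analytic curve $\Gamma\subset Y$. We may remove proper subvarieties from $Y$, moving the base point along $\Gamma$ if necessary. Near the base point, $Q_j$ has a holomorphic logarithm $z_j$ on $Y$ which equals $L_j$ on $\Gamma$.

For a regular layer $j$ with leader $c$, an isogeny $E_j\to E_c$ acts as $z\mapsto z/\lambda_j$. Here $\lambda_j\in F$ and $\Lambda_j\subset\lambda_j\Lambda_c$, and we take $\lambda_c=1$. The function $u_j=z_j/\lambda_j$ is a logarithm of a point of $E_c(F)$.

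Let $m_c\ge1$ be the dimension of the $\Q$-span of the functions $u_j$ of this class. Let $\omega_1,\omega_2$ be a basis of $\Lambda_c$, with quasi-periods $\eta_1,\eta_2$. Choose $u^{(1)},\dots,u^{(n_c)}$ among the $u_j$ so that, together with $\omega_1,\omega_2$, they form a basis of the $\Q$-span of $\omega_1,\omega_2$ and all $u_j$ of the class. Form the matrix
\[
\Pi_c=\begin{pmatrix}\omega_1&\omega_2&u^{(1)}&\cdots&u^{(n_c)}\\ \eta_1&\eta_2&\zeta(u^{(1)})&\cdots&\zeta(u^{(n_c)})\\ 0&0&&I_{n_c}&\end{pmatrix},
\]
where $\zeta$ is the Weierstrass zeta function of $\Lambda_c$. We divide the second row by the constant in the Legendre relation. Then $\Pi_c$ takes values in $\SL_2\ltimes(\C^2)^{n_c}$.

Next consider a nonstationary degenerate layer with $(g_{2,j},g_{3,j})\neq(0,0)$. We can write $(g_{2,j},g_{3,j})=(\kappa_2\lambda_j^{-4},\kappa_3\lambda_j^{-6})$, with constants $\kappa_2,\kappa_3$ and with $\lambda_j\in F$. Scaling by $\lambda_j$ identifies the smooth part of $E_j$ with a constant elliptic curve or with $\C^\times$. Put again $u_j=z_j/\lambda_j$. Then $du_j$ is a closed algebraic form on $Y$, with at most logarithmic poles on a smooth compactification.

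Let $n_0$ be the dimension of the $\C$-span of these forms. On $\Gamma$ we have $u_j=L_j/\lambda_j$. So the functions $1/\lambda_j$ lie in the span of $1$ and $n_0$ other functions, and therefore
\begin{equation}\label{eq:n0}
n_0\ge m'.
\end{equation}
Choose $n_0$ of the functions $u_j$ whose differentials form a basis. Together with the matrices $\Pi_c$, they define a multivalued map $\Pi$ from $Y$ to the group
\[
\cG=\C^{n_0}\times\prod_c\big(\SL_2\ltimes(\C^2)^{n_c}\big).
\]
Analytic continuation multiplies $\Pi$ on the right by constant elements of $\cG$. The form $d\Pi\,\Pi^{-1}$ is algebraic; this is the inhomogeneous Picard--Fuchs system. Thus the graph of $\Pi$ is a leaf of a flat algebraic principal connection on $Y\times\cG$.

\medskip
{\bf 2. The group $\cG$ is sparse.} Let $\mathfrak g$ be its Lie algebra, and let $\mathfrak h$ be the Lie algebra of a Zariski dense analytic subgroup. By Chevalley's theorem, $[\mathfrak h,\mathfrak h]=[\mathfrak g,\mathfrak g]$. The quotient $\cG/[\cG,\cG]=\C^{n_0}$ is a vector group, so every subalgebra containing $[\mathfrak g,\mathfrak g]$ is algebraic. Hence $\mathfrak h=\mathfrak g$.

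\medskip
{\bf 3. The monodromy is Zariski dense in $\cG$.} Let $M$ be its Zariski closure. Each $E_c$ has nonconstant modulus, so its monodromy has finite index in $\SL_2(\Z)$. Suppose that $M$ did not project onto $\prod_c\SL_2$. By Goursat's lemma, two of the period local systems would then be isomorphic on a finite cover of $Y$. The invariant homomorphisms between them would form a line defined over $\Q$. By the theorem of the fixed part \cite{Deligne}, this line is a Hodge substructure of weight zero, and so it has type $(0,0)$. It would give an isogeny between two leaders, which is impossible.

The kernel $M_0$ of this projection is a $\prod_c\SL_2$-submodule of $\C^{n_0}\oplus\bigoplus_c(\C^2)^{n_c}$. Suppose that it is proper. Then it is annihilated by a nonzero equivariant map onto $\C$ or onto one of the modules $\C^2$. Such a map corresponds to a linear combination of the chosen $u_j$ of the degenerate layers, or of the $u^{(l)}$ of one class. The monodromy cocycle of this combination factors through the semisimple group $M/M_0$, so it is a coboundary.

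In the first case we obtain a nonzero closed logarithmic form without periods. It has no residues, so it is holomorphic on the compactification. A holomorphic form without periods is zero, which is a contradiction.

In the second case the cohomology classes of the integral cocycles of $u^{(1)},\dots,u^{(n_c)}$ are linearly dependent over $\C$, and hence over $\Q$. So some nontrivial integer combination $u$ of $\omega_1,\omega_2$ and the $u^{(l)}$ is single-valued on $Y$. For every integer $N\geq1$, the function $u/N$ is then a logarithm of a point of $E_c(F)$. This group is finitely generated by the Lang--N\'eron theorem \cite{LN}. Hence the infinitely divisible point with logarithm $u$ is zero, and $u$ is a period. A single-valued period vanishes, so $u=0$. This contradicts the choice of the basis. Therefore $M=\cG$.

\medskip
{\bf 4. The inequality.} We apply the Ax--Schanuel theorem to the lift of $\Gamma$ to the leaf. It gives
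\[
{\rm tr.deg}_\C\,F(\Pi|_\Gamma)\ \ge\ 1+n_0+\sum_c(2n_c+3).
\]
On the other hand, on $\Gamma$ every $u_j=L_j/\lambda_j$ belongs to $F$. So the degenerate layers add nothing to the transcendence degree of $F$. The entries of the first row of $\Pi_c$ span a $\Q$-space of dimension $n_c+2$. A subspace of dimension $m_c$ of this space restricts into $F$, so the row adds at most $n_c+2-m_c$. By the Legendre relation, the second row adds at most $n_c+1$. Hence
\[
{\rm tr.deg}_\C\,F(\Pi|_\Gamma)\ \le\ t+\sum_c(2n_c+3-m_c).
\]
Comparing the two bounds and using (\ref{eq:n0}), we obtain
\[
t\ \ge\ 1+n_0+\sum_cm_c\ \ge\ 1+m'+m .
\]
If equality holds, then every $m_c$ equals $1$. So $u_j$ is a rational multiple of $u_c$ for each layer $j$ with leader $c$. On $\Gamma$ this says that $\lambda_j$ is a nonzero rational multiple of $L_j/L_c$. Since $\Lambda_j$ has finite index in $\lambda_j\Lambda_c$, the proposition follows. $\square$

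\end{document}
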